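\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\CB}{\mathsf{C}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\altER}{\mathsf{alt}\text{-}\exists\mathbb{R}}
\newcommand{\succER}{\mathsf{succ}\text{-}\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\Lp}{\mathcal{L}_{\mathrm{prob}}}
\newcommand{\Lc}{\mathcal{L}_{\mathrm{causal}}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}
\newtheorem*{informalone}{Theorem \ref{thm:main}}
\newtheorem*{informaltwo}{Theorem \ref{thm:cost}}
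\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title{How Much Harder Is Causal Reasoning, for One Agent or Many?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moss\'e, Ibeling and Icard proved that adding causal conditionals to a probabilistic language leaves the complexity of satisfiability unchanged: it is $\NP$-complete for additive languages and $\ER$-complete for multiplicative ones. Their languages have a single, unnested probability operator, and they asked what happens with several agents. We show that the reduction from causal to probabilistic reasoning survives, and we determine the resulting complexities. The $\NP$/$\ER$ classification holds at every fixed depth of nesting. At unbounded depth, even comparative probability is $\NEXP$-complete, and the multiplicative languages are complete for a real analogue of that class. With common belief, all the languages are undecidable. Both jumps come from comparing the probabilities of different agents: without such comparisons the problems are $\PSPACE$- and $\EXP$-complete.

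We also measure the cost of the reduction in the original languages. It can be made deterministic and quasi-linear. For $n$ variables it adds $O(n\log n)$ inequalities, which is optimal among distribution-preserving translations into the additive languages.
\end{abstract}

\section{Motivation and Preview}

Causal claims say more than probabilistic ones, so it would be natural for them to be harder to reason about. \cite{MII} showed that in one precise sense they are not. They considered four kinds of arithmetic: comparisons of probabilities, of sums of probabilities, of conditional probabilities, and of polynomials in probabilities. Satisfiability is $\NP$-complete for the first two and $\ER$-complete for the last two, whether or not the events may mention interventions.

That theorem concerns a lone reasoner. Much causal reasoning is about what others believe, and about what they would believe if we acted differently.

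\begin{example}[A second opinion]\label{ex:intro}
Two physicians consider whether a treatment $X$ brings about recovery $Y$. Write $\PP_a$ for the probability of physician $a$, and $\B_a$ for ``$a$ is certain that.'' The first may be certain that the second is at least as optimistic as she is:
\begin{equation}\label{eq:inter}
\B_1\Big(\PP_2\big([X=1]Y\big)\geq\PP_1\big([X=1]Y\big)\Big).
\end{equation}
She may also be certain that, were the treatment given, her colleague would consider recovery likely after seeing the result $S$ of a test:
\begin{equation}\label{eq:signal}
\B_1\,[X=1]\bigvee_s\Big(S=s\ \land\ \PP_2(Y\mid S=s)\geq\PP_2(\neg Y\mid S=s)\Big).
\end{equation}
Both formulas nest one agent's probabilities inside another's. The inequality in (\ref{eq:inter}) is moreover \emph{interpersonal}: its two sides belong to different agents.
\end{example}

\citet[\S5]{MII} ask what happens to complexity with several agents, and whether causal reasoning still reduces to probabilistic reasoning. Our first result answers both questions. Their theorem is the case of one agent and no nesting.

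\begin{informalone}[Informal]
For any number of agents, causal and probabilistic reasoning have the same complexity. In particular:
\begin{enumerate}
\item At every fixed depth of nesting, additive reasoning is $\NP$-complete and multiplicative reasoning is $\ER$-complete.
\item At unbounded depth, additive reasoning is $\NEXP$-complete, and multiplicative reasoning is complete for a real analogue of $\NEXP$. With common belief, both are undecidable.
\item Without interpersonal comparisons, unbounded nesting is $\PSPACE$-complete for every arithmetic, and $\EXP$-complete with common belief.
\end{enumerate}
\end{informalone}

Completeness for the same class still leaves room for a large polynomial gap. The reduction of \cite{MII} is nondeterministic, and they obtain a deterministic one only indirectly, from completeness. Our second result measures the gap in their own languages.

\begin{informaltwo}[Informal]
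For one agent and no nesting:
\begin{enumerate}
\item A causal formula of length $N$ in $n$ variables translates deterministically into a probabilistic formula of length $O(N\log^2N)$, with $O(n\log n)$ new inequalities.
\item In the additive languages, a translation that preserves distributions needs $\Omega(n\log n)$ inequalities in the worst case.
\item Linear systems whose events have total length $m$ can be solved with exponent $O(m)$ if they are probabilistic. If they are causal, the optimal exponent is $\Theta(m\log m)$, assuming the Exponential Time Hypothesis.
\end{enumerate}
\end{informaltwo}

\subsubsection*{Relation to previous work}

The classification of \cite{MII} builds on \cite{FHM} and \cite{Halpern}. It has since been extended to summation operators \citep{ZBL,IIM,DZBL} and to prescribed graphs and small models \citep{BDLZ25}. With summation, \cite{DZBL} find that complexity does rise along the causal hierarchy. \cite{GGW} separate causal from probabilistic systems of inequalities using treewidth, and solve causal systems with few variables and values by linear programming. All of these works use a single unnested probability operator. \cite{Barbero} combine interventions with a qualitative knowledge operator, and we treat interventions in the same spirit.

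Our models of belief are the type spaces of \cite{HM}. For non-causal languages, \cite{FH} prove polynomial-space and exponential-time bounds when each linear inequality mentions just one agent. \cite{KPS} and \cite{HS} treat polynomial inequalities, without introspection. The non-causal content of item 3 of Theorem~\ref{thm:main} is therefore largely anticipated, and our proof adapts standard methods. To our knowledge the translation, its lower bounds, and the classification with interpersonal comparisons are new. We credit other techniques where they are used.

\subsubsection*{Overview of the paper}

We define the languages in \S\ref{sec:lang}. In \S\ref{sec:complexity} we introduce the complexity classes and state both theorems formally. The proofs are in \S\ref{sec:results}, and \S\ref{sec:conclusion} records what remains open.

\section{Introducing the Multi-Agent Languages}\label{sec:lang}

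\subsection{Syntax}

Fix a finite set $A=\{1,2,\dots,|A|\}$ of agents and a countable set $\mathbf V$ of variables, infinitely many of them binary. Each variable has a range $\Val(V)=\{0,\dots,k-1\}$ with $k\geq2$, which is supplied with any formula mentioning it. For binary $X$ we abbreviate $X=1$ to $X$. An \emph{intervention} $\alpha$ is a finite partial assignment of values to variables. It is written as a conjunction, or as $\top$ if it is empty.

For $*\in\{\mathrm{comp},\mathrm{lin},\mathrm{cond},\mathrm{poly}\}$, the language $\Lc^*$ is given by
\[
\varphi::=\top\mid V=v\mid\neg\varphi\mid\varphi\land\varphi\mid[\alpha]\varphi\mid\mathbf t\geq\mathbf t\mid\CB\varphi,
\]
with the following terms, where $a\in A$:
\begin{align*}
\mathrm{comp}:\quad&\mathbf t::=\PP_a(\varphi), &\mathrm{lin}:\quad&\mathbf t::=\PP_a(\varphi)\mid\mathbf t+\mathbf t,\\
\mathrm{cond}:\quad&\mathbf t::=\PP_a(\varphi\,|\,\varphi), &\mathrm{poly}:\quad&\mathbf t::=\PP_a(\varphi)\mid\mathbf t+\mathbf t\mid\mathbf t\cdot\mathbf t.
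\end{align*}
The language $\Lp^*$ omits the \emph{boxes} $[\alpha]$. We call comp and lin \emph{additive}, and the other two \emph{multiplicative}. In cond, $\PP_a(\varphi)$ stands for $\PP_a(\varphi\,|\,\top)$. We write $\B_a\varphi$ for $\PP_a(\varphi)\geq\PP_a(\top)$. The operator $\CB$ expresses common belief.

A formula $\mathbf t\geq\mathbf t'$ is a \emph{comparison}. It \emph{belongs to} $a$ if all its outermost probability operators are $\PP_a$. A formula is \emph{intrapersonal} if each of its comparisons, at any level, belongs to some agent. The \emph{depth} of a formula is the maximal nesting of the operators $\PP_a$ and $\CB$. Its \emph{length} $|\varphi|$ counts symbols, with one symbol for each occurrence of a variable or value.

A formula is \emph{flat} if it is a Boolean combination of comparisons belonging to one agent, whose arguments are Boolean combinations of formulas $\beta$ and $[\alpha]\beta$ with $\beta$ propositional. The flat formulas make up the languages of \cite{MII}. We drop the agent's name when discussing them.

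\subsection{Semantics}

\begin{definition}
A \emph{type space} is a finite set $\Omega$ of states, together with a probability distribution $\tau_a(u)$ on $\Omega$ for each $a\in A$ and $u\in\Omega$, called the \emph{belief} of $a$ at $u$. Write $u\to_au'$ when $\tau_a(u)$ gives $u'$ positive probability. We require \emph{introspection}: $u\to_au'$ implies $\tau_a(u')=\tau_a(u)$.

A \emph{model} $\mathfrak M$ adds a well-order of $\mathbf V$ and a structural function $f_V$ for each variable. The function $f_V$ takes values in $\Val(V)$, and depends only on the state and the values of earlier variables.
\end{definition}

At each state the equations $V=f_V$ have a unique \emph{solution}, which determines the truth of the atoms $V=v$. The term $\PP_a(\varphi)$ denotes at $u$ the $\tau_a(u)$-probability of the set of states where $\varphi$ holds. Conditional terms denote the usual ratio, or $1$ if the denominator vanishes. The formula $\CB\varphi$ holds at $u$ if $\varphi$ holds at every state reachable from $u$ by one or more steps $\to_a$, for any agents $a$. Finally, $[\alpha]\varphi$ holds at $u$ if $\varphi$ holds at $u$ after $f_V$ has been replaced by the constant $\alpha(V)$ for every $V\in\dom\alpha$. The type space is left unchanged. It records beliefs before any observation, and the effect of an intervention on later beliefs is expressed by conditioning, as in (\ref{eq:signal}).

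A formula is \emph{satisfiable} if it holds at some state of some model. A flat formula depends only on the functions $f_V$ and one distribution on $\Omega$, that is, on a finite recursive structural causal model. By the small model lemma of \cite{MII}, our notion of satisfiability agrees with theirs on flat formulas.

We will build models out of \emph{blocks}. These are disjoint sets of states. An $a$-block carries a distribution whose support is the block, and this distribution is the belief of $a$ at each of its states. The belief of $a$ at any other state is either the distribution of an $a$-block or, if left unspecified, the point mass at that state. Introspection is then automatic. For formulas without boxes we simply specify the values of the variables at each state.

\section{Introducing the Complexity Classes}\label{sec:complexity}

Completeness refers to deterministic polynomial-time many-one reductions. We write $\RE$ for the recursively enumerable problems. The class $\ER$ consists of the problems reducible to the existential theory of the reals, and is contained in $\PSPACE$ \citep{Canny}. The class $\altER$ is defined below.

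\begin{theorem}\label{thm:main}
Let $|A|\geq2$. Under each restriction below, the satisfiability problems for $\Lp^*$ and $\Lc^*$ are both complete for the class shown.
\begin{center}\upshape
\begin{tabular}{clcc}
\hline
&Restriction&comp, lin&cond, poly\\
\hline
1.&no $\CB$, depth at most $d$ (any fixed $d\geq1$)&$\NP$&$\ER$\\
2.&no $\CB$, intrapersonal&$\PSPACE$&$\PSPACE$\\
3.&no $\CB$&$\NEXP$&$\altER$\\
4.&intrapersonal&$\EXP$&$\EXP$\\
5.&none&$\RE$&$\RE$\\
\hline
\end{tabular}
\end{center}
For $|A|=1$, row 1 holds with or without the bound on depth.
\end{theorem}

The second theorem needs two definitions.

\begin{definition}
Let $\varphi$ be flat. A flat formula $\psi$ without boxes is a \emph{faithful translation} of $\varphi$ if the models of $\varphi$ and the models of $\psi$ induce the same set of joint distributions on the binary variables of $\varphi$. In particular, the two formulas are equisatisfiable. The formula $\psi$ may use any number of additional variables.
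\end{definition}

\begin{definition}
A \emph{linear system} is a flat conjunction of comparisons and negated comparisons in $\Lc^{\mathrm{lin}}$. Its \emph{event size} is the total length of the distinct formulas occurring as arguments of $\PP$.
\end{definition}

Recall that the Exponential Time Hypothesis (ETH) says that, for some $\varepsilon>0$, 3-SAT in $n$ variables cannot be solved in time $O(2^{\varepsilon n})$.

\begin{theorem}\label{thm:cost}
\leavevmode
\begin{enumerate}
\item Every flat $\varphi\in\Lc^*$ of length $N$ in $n\geq1$ variables has a faithful translation in $\Lp^*$ of length $O(N\log^2N)$, with at most $2n\lceil\log_2n\rceil+1$ more comparisons than $\varphi$. It is computable in deterministic quasi-linear time.
\item There are flat $\varphi_n\in\Lc^{\mathrm{comp}}$ of length $O(n)$, each a single comparison, whose faithful translations in $\Lp^{\mathrm{lin}}$ all have at least $\log_2(n!)$ comparisons.
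\item Satisfiability of a linear system $\varphi$ of event size $m$ is decidable in time $2^{O(m)}|\varphi|^{O(1)}$ if $\varphi$ has no boxes, and in time $2^{O(m\log m)}|\varphi|^{O(1)}$ in general. Under ETH, the latter cannot be improved to $2^{o(m\log m)}|\varphi|^{O(1)}$.
\end{enumerate}
\end{theorem}

\subsection{The Class \texorpdfstring{$\altER$}{alt-ER}}

\begin{definition}
An \emph{alternating sentence} has the form $Q_1x_1\cdots Q_mx_m\,\theta$. Here $\theta$ is a quantifier-free formula in the signature $0,1,+,\cdot,\geq$, and each $Q_i$ is either an existential quantifier over $[0,1]$ or a universal quantifier over $\{0,1\}$. A sentence or formula is \emph{additive} if it does not use multiplication. The class $\altER$ consists of the problems reducible to the truth of alternating sentences.
\end{definition}

Such mixtures of real and Boolean quantifiers were studied for machines over the reals by \cite{CB} and \cite{CN}. The next lemma locates the class. It combines the linear encoding of stacks \citep{KCG} with the doubling trick of \cite{Savitch} and \cite{FR}.

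\begin{lemma}\label{lem:nexp}
Truth of additive alternating sentences is $\NEXP$-complete.
\end{lemma}

\begin{proof}
Expanding $k$ universal quantifiers into conjunctions gives an existential sentence $O(2^k)$ times as long. Existential additive sentences can be decided in $\NP$, by guessing the truth values of the atoms and using linear programming. This gives membership.

For hardness, take a nondeterministic Turing machine with tape alphabet $\{0,1\}$, where $0$ is the blank. Build the input into its finite control, and let each halting configuration be its own successor. View the tape as two stacks, and encode a stack $w_1w_2\cdots$ by $y=\sum_iw_i3^{-i}$. Then $w_1=1$ if and only if $3y\geq1$. Popping $w$ is described by $3y=w+y'$, and pushing $w$ by $3y'=w+y$. Encode a configuration by the vector $\mathbf x$ consisting of the two stack codes and indicator bits for the control state. We obtain an additive quantifier-free formula $T(\mathbf x,\mathbf x')$ of polynomial size such that, whenever $\mathbf x$ is a code, $T(\mathbf x,\mathbf x')$ holds exactly when $\mathbf x'$ codes a successor.

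Put $T_0=T$, and let $T_{k+1}(\mathbf x,\mathbf y)$ be
\[
\exists\mathbf z\,\forall b\,\exists\mathbf x'\mathbf y'\,\Big(\big(b=0\to(\mathbf x',\mathbf y')=(\mathbf x,\mathbf z)\big)\land\big(b=1\to(\mathbf x',\mathbf y')=(\mathbf z,\mathbf y)\big)\land T_k(\mathbf x',\mathbf y')\Big).
\]
Then $T_k$ has size polynomial in $k$ and the machine, and it expresses reachability in $2^k$ steps. Asserting that an accepting code is so reachable from the initial code, and moving the quantifiers to the front, gives the reduction.
\end{proof}

The succinct class $\succER$ of \cite{ZBL} equals nondeterministic exponential time on real RAMs \citep{BDLZ24}. The lemma and the same expansion therefore give
\[
\NEXP\subseteq\altER\subseteq\succER.
\]
The expansion also shows that $\altER=\NEXP$ if $\ER=\NP$.

\section{Our results}\label{sec:results}

We first give the reduction, then prove the lower bounds on its cost, and finally classify the purely probabilistic languages.

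\subsection{Reduction}

\begin{proposition}[Reduction]\label{prop:red}
There is a deterministic polynomial-time map $\varphi\mapsto\varphi'$ from $\Lc^*$ to $\Lp^*$ with the following property. For every type space and every state $u_0$ in it, $\varphi$ holds at $u_0$ in some model on that space if and only if $\varphi'$ does. The map does not increase depth, and it preserves both intrapersonality and the absence of $\CB$.
\end{proposition}

Since the type space is held fixed, the reduction remains correct under any assumption about beliefs, such as a common prior.

The idea is to introduce new variables for the outcomes of interventions, and to assert that these outcomes could come from a recursive system. Listing every variable under every intervention would take quadratic space. We avoid this by recording which parts of each intervention actually override a mechanism. Two interventions that override the same things before $V$ present $V$ with the same inputs, and this turns out to be the only constraint. Hashing and sorting then check the constraint quickly.

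Boxes commute with $\neg$, $\land$, $\CB$ and comparisons. Moreover $[\alpha][\alpha']$ is equivalent to a single box in which $\alpha'$ takes precedence. Pushing boxes inward and adding $[\top]$ where necessary, we may therefore assume that every box has a propositional scope, and that every atom being evaluated lies in the scope of exactly one box. This at most squares the length, up to a constant factor. For flat formulas it costs only a constant factor.

Fix such a $\varphi$, of length $N$, and let $\mathbf V_\varphi$ be its set of $n$ variables. Let $\Val_\varphi(V)$ contain the values of $V$ mentioned in $\varphi$, together with one \emph{spare} value if some value is unmentioned.

\begin{definition}
List the boxed subformula occurrences of $\varphi$ as $[\alpha_j]\beta_j$ for $j\geq1$, and put $\alpha_0=\top$. A \emph{cell} is a pair $(j,V)$ such that $V$ occurs in $[\alpha_j]\beta_j$, or such that $j=0$ and $V\in\mathbf V_\varphi$. We call $j$ its \emph{row}. A \emph{table} $c$ assigns each cell $(j,V)$ a value in $\Val_\varphi(V)$.

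Given a model and a state $u$, let $s_j$ be the solution at $u$ under $\alpha_j$. The \emph{table of $u$} is $c(j,V)=f_V(s_j,u)$, with unmentioned values replaced by the spare one. The original function $f_V$ is used even when $V\in\dom\alpha_j$.
\end{definition}

Thus $c(j,V)$ records the ``natural value'' of $V$, in the terminology of \cite{RR}. There are $O(N)$ cells. The table determines the truth of $[\alpha_j]\beta_j$: evaluate $\beta_j$ using $\alpha_j(V)$ where this is defined, and $c(j,V)$ elsewhere.

\begin{definition}
For a table $c$ and a linear order $\prec$ on $\mathbf V_\varphi$, put
\begin{align*}
E_j&=\{(W,\alpha_j(W)):W\in\dom\alpha_j,\ c(j,W)\neq\alpha_j(W)\},\\
E_{j,V}&=\{(W,w)\in E_j:W\prec V\}.
\end{align*}
The table is \emph{$\prec$-coherent} if $c(j,V)=c(j',V)$ for all cells $(j,V),(j',V)$ with $E_{j,V}=E_{j',V}$.
\end{definition}

The first half of the next lemma is an application of the composition property of \cite{GP}.

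\begin{lemma}[Coherent Tables]\label{lem:table}
If the order of a model restricts to $\prec$, then the table of every state is $\prec$-coherent. Conversely, every $\prec$-coherent table arises from functions $(f_V)_{V\in\mathbf V_\varphi}$ in which each $f_V$ depends only on the $\prec$-predecessors of $V$.
\end{lemma}

\begin{proof}
Fix a state $u$ and regard $E_j$ as an intervention. If $W$ is in the domain of $\alpha_j$ but not of $E_j$, then $f_W(s_j,u)=\alpha_j(W)=s_j(W)$. So $s_j$ is also the solution under $E_j$. By induction along the order of the model, the values of $s_j$ before $V$ are determined by $E_{j,V}$. Hence $E_{j,V}=E_{j',V}$ implies $f_V(s_j,u)=f_V(s_{j'},u)$.

Conversely, let $c$ be coherent. We define $f_V$ by recursion along $\prec$. For an assignment $x$, put
\[
D_V(x)=\{(W,x(W)):W\prec V,\ x(W)\neq f_W(x)\}.
\]
Let $f_V(x)=c(j,V)$ if some cell $(j,V)$ has $E_{j,V}=D_V(x)$, and let $f_V(x)=0$ otherwise. Coherence makes this well defined, and it depends only on the predecessors of $V$.

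Let $s_j$ be the resulting solution under $\alpha_j$. We show by induction that $D_V(s_j)=E_{j,V}$ for every $V\in\mathbf V_\varphi$. Both sets are empty for the first variable. Suppose they agree at $V$, and pass to the next variable. If $V\notin\dom\alpha_j$, then $s_j(V)=f_V(s_j)$ and neither set grows. If $V\in\dom\alpha_j$, then $(j,V)$ is a cell, so $f_V(s_j)=c(j,V)$ by the induction hypothesis. Both sets then acquire $(V,\alpha_j(V))$ exactly when $c(j,V)\neq\alpha_j(V)$. This completes the induction, and it follows that $f_V(s_j)=c(j,V)$ for every cell.
\end{proof}

Encode each entry of a table by $O(\log N)$ bits, using the value itself for binary variables. Encode an order by giving each variable a rank $r_V$ of $\lceil\log_2n\rceil$ bits. Numbering the variables as $\#V$, let $\prec_r$ order them lexicographically by $(r_V,\#V)$. Every linear order on $\mathbf V_\varphi$ has this form.

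\begin{lemma}[Short Test for Coherence]\label{lem:test}
One can compute in quasi-linear time a propositional formula $\chi(r,c,y)$ of length $O(N\log^2N)$ such that, for all bit strings $r$ and $c$, some $y$ satisfies $\chi(r,c,y)$ if and only if $c$ encodes a $\prec_r$-coherent table.
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of cells, and put $b=\lceil2\log_2(\kappa+1)\rceil$. Suppose $h$ assigns a vector in $\mathbb F_2^b$ to each pair $(W,w)$ occurring in an intervention. For a set $E$ of such pairs, let $h(E)$ be the sum of their vectors. Consider the condition
\begin{equation}\label{eq:hash}
h(E_{j,V})=h(E_{j',V})\ \Longrightarrow\ c(j,V)=c(j',V)\qquad\text{for all cells }(j,V),(j',V).
\end{equation}
For any $h$, this implies coherence. Conversely, a uniformly random $h$ gives two distinct sets the same sum with probability $2^{-b}$. Since $\binom\kappa22^{-b}<1$, some $h$ separates all the distinct sets $E_{j,V}$ associated with cells. For this $h$, coherence implies (\ref{eq:hash}).

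We check (\ref{eq:hash}) by guessing sorted lists, as in \cite{GS}. For every $s$ there is an explicit network of $O(s\log s)$ two-way switches whose settings realize all permutations of $s$ items \citep{Waksman,BD}. Our circuit takes as inputs $r$, $c$, $h$ and the switch settings, and proceeds as follows.
\begin{enumerate}
\item Check that each entry of $c$ is a valid code. For each cell $(j,V)$ form the record $(r_V,\#V,c(j,V),z)$. Here $z=h(V,\alpha_j(V))$ if $V\in\dom\alpha_j$ and $c(j,V)\neq\alpha_j(V)$, and $z=0$ otherwise.
\item Pass the records of each row through a network, and check that they emerge sorted by $(r_V,\#V)$. Using running sums, replace each $z$ by the sum of the strictly earlier $z$'s in its row. This sum is $h(E_{j,V})$.
\item Pass all the records through one more network, and check that they emerge sorted by $(\#V,z)$. Check that adjacent records with equal $(\#V,z)$ have equal table entries.
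\end{enumerate}
Some switch setting passes these checks exactly when $c$ is a table satisfying (\ref{eq:hash}). There are $O(N\log N)$ switches, each acting on records of $O(\log N)$ bits. Everything else takes $O(N\log N)$ gates. Following \cite{Tseitin}, introduce a variable for each gate, and let $\chi$ say that every gate is evaluated correctly and that the circuit accepts. The string $y$ consists of $h$, the switch settings and the gate values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Regard the bits of $r,c,y$ as new binary variables, except that for binary $V\in\mathbf V_\varphi$ we use $V$ itself as the bit $c(0,V)$. Obtain $\varphi^\circ$ from $\varphi$ by deleting each box $[\alpha_j]$ and rewriting the atoms $V=v$ in its scope. If $V\in\dom\alpha_j$, the atom becomes $\top$ or $\bot$ according as $\alpha_j(V)=v$ or not. Otherwise it becomes the conjunction of literals saying that $c(j,V)=v$.

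The \emph{path} of a subformula occurrence lists the operators above it, outermost first, with the letter $a$ for $\PP_a$ and the letter $\CB$ for common belief. Let $\Pi$ be the set of paths in $\varphi$. It is closed under prefixes and has at most $N$ members. Put $\B_\CB=\CB$ and $\B_{o_1\cdots o_k}=\B_{o_1}\cdots\B_{o_k}$. With $\rho$ ranging over the bits of $r$, define
\begin{equation}\label{eq:translation}
\varphi'=\varphi^\circ\ \land\ \bigwedge_{\pi\in\Pi}\B_\pi\chi\ \land\ \bigwedge_{\pi o\in\Pi}\B_\pi\bigwedge_\rho\big((\rho\to\B_o\rho)\land(\neg\rho\to\B_o\neg\rho)\big).
\end{equation}
This formula has polynomial size and the required syntactic properties.

Suppose $\varphi$ holds at $u_0$. At every state, let $r$ be one fixed code for the order of the model, let $c$ be the table of the state, and choose $y$ by Lemmas~\ref{lem:table} and~\ref{lem:test}. Then $\chi$ holds everywhere, $r$ is constant, and each subformula of $\varphi$ agrees everywhere with its rewriting. So $\varphi'$ holds at $u_0$.

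Conversely, suppose $\varphi'$ holds at $u_0$. Let $\Omega_\pi$ be the set of states reached from $u_0$ along $\pi$, reading $a$ as one step $\to_a$ and $\CB$ as one or more arbitrary steps. Thus $\B_\pi\psi$ holds at $u_0$ exactly when $\psi$ holds throughout $\Omega_\pi$. By (\ref{eq:translation}), on $\bigcup_{\pi\in\Pi}\Omega_\pi$ the string $r$ is constant and $c$ is a $\prec_r$-coherent table. At each of these states use the functions given by Lemma~\ref{lem:table}. Use constant functions at all other states and for all other variables. This defines a model whose order extends $\prec_r$. By induction on subformulas, an occurrence with path $\pi$ has the same truth value as its rewriting at each state of $\Omega_\pi$. In particular, $\varphi$ holds at $u_0$.
\end{proof}

One might prefer to let the causal order vary with the state, so that agents can disagree about it. The same proof then works with the last group of conjuncts in (\ref{eq:translation}) deleted, so Theorem~\ref{thm:main} also holds for that semantics.

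\begin{proof}[Proof of Theorem~\ref{thm:cost}, part 1]
For flat $\varphi$, only the support of one distribution matters. The preceding argument therefore applies to the flat formula
\[
\varphi^\circ\land\B\chi\land\bigwedge_\rho(\B\rho\lor\B\neg\rho).
\]
Since $|\varphi^\circ|=O(N\log N)$ and $r$ has $n\lceil\log_2n\rceil$ bits, this has the stated size. Both directions of the argument preserve the distribution on states, and preserve the value $c(0,V)$ of each binary variable on its support. So the translation is faithful.
\end{proof}

\subsection{Optimality}

The translation spends $O(n\log n)$ comparisons on making the states agree about the causal order. To see that this is necessary, we write a formula of linear length that uses the order to store an arbitrary permutation.

Take binary variables $S$ and $X_i,L_i,R_i$ for $i\in[n]$. With fresh variables $Z_0,\dots,Z_n$, the formula
\[
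\mathrm{one}(X)=\neg Z_0\land Z_n\land\bigwedge_{i\in[n]}\big((Z_i\leftrightarrow(Z_{i-1}\lor X_i))\land\neg(Z_{i-1}\land X_i)\big)
\]
can be satisfied exactly when one and only one $X_i$ is true. Let $\theta_n$ be the conjunction of
\begin{enumerate}[label=(\alph*)]
\item $\mathrm{one}(X)\land\mathrm{one}(L)\land\bigwedge_k(L_k\leftrightarrow R_k)$,
\item $[L_1=0\land\dots\land L_n=0]\bigwedge_i\neg X_i$,
\item $[X_1=0\land\dots\land X_n=0]\bigwedge_k\neg R_k$,
\item $\bigwedge_{k<n}\big([S=1\land R_k=1]L_{k+1}\land[S=1\land R_k=0]\neg L_{k+1}\big)$.
\end{enumerate}
Put $\varphi_n=\B\theta_n$, which is a single comparison of length $O(n)$. A state satisfying (a) \emph{displays} the unique pair $(i,k)$ for which $X_i$ and $L_k$ are true.

\begin{lemma}[Storing a Permutation]\label{lem:perm}
Let $\mu$ be a distribution on $[n]\times[n]$ whose two marginals have full support. Then $\mu$ is the distribution of the displayed pair in some model of $\varphi_n$ if and only if its support is the graph of a permutation.
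\end{lemma}

\begin{proof}
Suppose a state satisfies $\theta_n$ and displays $(i,k)$. The intervention in (b) agrees with the actual values except at $L_k$. By induction along the order, it changes no variable before $L_k$. It does change $X_i$, so $L_k\prec X_i$. In the same way (c) gives $X_i\prec R_k$, and (d) gives $R_l\prec L_{l+1}$ for all $l<n$. Since every $k$ is displayed with positive probability,
\[
L_1\prec R_1\prec L_2\prec R_2\prec\dots\prec L_n\prec R_n.
\]
Each $X_i$ lies between $L_k$ and $R_k$ for at most one $k$. So the support of $\mu$ is the graph of a function from $[n]$ onto $[n]$.

Conversely, let the support be the graph of a permutation $g$. Put $S$ first, order the $L_k$ and $R_k$ as above, and insert $X_i$ between $L_{g(i)}$ and $R_{g(i)}$. For each $i$ take one state, with probability $\mu(i,k)$ where $k=g(i)$, and with the following equations:
\begin{itemize}
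\item $S=0$, $X_i=L_k$ and $R_k=X_i$, while the other $X$'s and $R$'s equal $0$;
\item if $S=1$ and $l>1$, then $L_l=R_{l-1}$, and otherwise $L_l=1$ exactly when $l=k$;
\item the auxiliary variables are the constants required by (a).
\end{itemize}
These equations respect the order, satisfy (a)--(d), and display $(i,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}, part 2]
We use a midpoint argument of the kind familiar from integer programming \citep{LVZ}. Let $\psi\in\Lp^{\mathrm{lin}}$ be a faithful translation of $\varphi_n$ with $s$ comparisons. For each permutation $g$, choose a distribution on the variables of $\psi$ and $\varphi_n$ that satisfies $\psi$ and makes the displayed pair uniform on the graph of $g$.

If $2^s<n!$, two of these distributions give the same truth value to every comparison. A linear comparison and its negation both define convex sets of distributions, so the average of the two also satisfies $\psi$. Under this average the displayed pair has uniform marginals, but its support is not the graph of a permutation. By faithfulness, this contradicts Lemma~\ref{lem:perm}.
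\end{proof}

For the last part we borrow a result of \cite{LMS}.

\begin{lemma}\label{lem:clique}
Given a graph on $[n]\times[n]$, consider the problem of deciding whether there is a permutation $(x_1,\dots,x_n)$ of $[n]$ such that the vertices $(k,x_k)$ are pairwise adjacent. Under ETH, this problem cannot be solved in time $2^{o(n\log n)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cost}, part 3]
A linear system without boxes is a linear feasibility problem, possibly with strict inequalities, with one unknown probability for each member of $\prod_V\Val_\varphi(V)$. A variable occurring $t$ times in the distinct events contributes a factor of at most $t+1\leq2^t$. So there are at most $2^m$ unknowns.

With boxes, form cells from the distinct events only. There are at most $m!$ orders and $(m+1)^{O(m)}$ tables. By Lemma~\ref{lem:table}, it suffices to solve, for each order, a linear feasibility problem with one unknown for each coherent table. This proves the upper bounds.

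For the lower bound, take a graph as in Lemma~\ref{lem:clique}. Begin with the constraints
\[
\varphi_n,\qquad\PP(X_i)=i\cdot\PP(X_1),\qquad\PP(L_k)\geq\PP(X_1)\qquad(i,k\in[n]).
\]
They force $\PP(X_1)$ to equal $\delta=2/(n(n+1))$. Put $x_k=\PP(L_k)/\delta$. By Lemma~\ref{lem:perm}, the possible vectors $(x_1,\dots,x_n)$ are exactly the permutations of $[n]$.

Take fresh variables $Y_k$, put $y_k=2\PP(Y_k)/\delta$, and add
\[
y_k-2bx_k+b^2\geq0\quad(k,b\in[n]),\qquad\sum_{k\in[n]}y_k=\sum_{b\in[n]}b^2.
\]
Taking $b=x_k$ gives $y_k\geq x_k^2$, and the sum then forces $y_k=x_k^2$. Conversely, these values satisfy the constraints. They can be realized by independent coins $Y_k$, because $\delta x_k^2/2<1$.

Finally, for each nonadjacent pair $(k,b),(l,b')$ with $k\neq l$, add
\[
(y_k-2bx_k+b^2)+(y_l-2b'x_l+b'^2)\geq1.
\]
This says precisely that $(x_k,x_l)\neq(b,b')$.

After multiplication by $\delta=\PP(X_1)$, all these constraints are linear in the probability terms, with polynomially bounded integer coefficients. They can thus be written in $\Lc^{\mathrm{lin}}$ by repeated addition. The resulting system has polynomial length and event size $O(n)$, and it is satisfiable exactly when the required permutation exists. Lemma~\ref{lem:clique} completes the proof.
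\end{proof}

\subsection{Characterization}

By Proposition~\ref{prop:red} and the inclusion $\Lp^*\subseteq\Lc^*$, it suffices to prove Theorem~\ref{thm:main} for formulas without boxes. We begin with hardness. The underlying observation is that an interpersonal comparison lets one agent hand a real number to another.

\subsubsection{Lower Bounds}

The first lemma carries out arithmetic within one agent's beliefs. As in \cite{MII}, it uses disjointness for addition and independence for multiplication.

\begin{lemma}[Arithmetic]\label{lem:arith}
Let $\theta(x_1,\dots,x_m)$ be quantifier-free, and let $X_1,\dots,X_m$ be binary variables. One can compute in polynomial time a flat formula $\theta^\sharp\in\Lp^{\mathrm{cond}}$ such that, for $p\in[0,1]^m$, $\theta(p)$ holds if and only if some distribution satisfies $\theta^\sharp$ and gives each $X_i$ probability $p_i$. If $\theta$ is additive, we can take $\theta^\sharp\in\Lp^{\mathrm{comp}}$.
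\end{lemma}

\begin{proof}
We introduce fresh binary variables $G$, called registers, one at a time. Each has a definition of one of three kinds, where $G'$ and $G''$ are distinct earlier registers.
\begin{itemize}
\item \emph{Copy:} $\PP(G)=\PP(\beta)$, where $\beta$ is $\top$, $\bot$ or some $X_i$.
\item \emph{Mean:} with $Z$ fresh, $\PP(G'\land Z)=\PP(G'\land\neg Z)$, $\PP(G''\land Z)=\PP(G''\land\neg Z)$, and $\PP(G)=\PP\big((G'\land Z)\lor(G''\land\neg Z)\big)$.
\item \emph{Product:} $\PP(G)=\PP(G'\land G'')$, and either $\PP(G'')=\PP(\bot)$ or $\PP(G'\,|\,G'')=\PP(G')$.
\end{itemize}
The last two force $\PP(G)$ to be the mean and the product of $\PP(G')$ and $\PP(G'')$, respectively. For any $p$, all the definitions hold together if we make all variables independent, make each $Z$ fair, and give each $X_i$ and each register its intended probability.

Taking the mean with a copy of $\bot$ halves a register. So we can give every occurrence of a term $t$ in $\theta$ a register of probability $t/2^{e(t)}$, with $e(t)\leq|t|$. For a product, the exponents add. For a sum, halve one summand until the exponents agree, and then take the mean. For an atom $t\geq t'$, equalize the exponents in the same way and compare the two registers. Let $\theta^\sharp$ be the rewritten formula conjoined with all the definitions.
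\end{proof}

Write $\theta^\sharp_a$ for this formula with $\PP_a$ in place of $\PP$. It can also be written in poly, where the product definition becomes $\PP(G)=\PP(G')\cdot\PP(G'')$.

\begin{lemma}\label{lem:hard3}
The problems in row 3 are hard for the stated classes.
\end{lemma}

\begin{proof}
Fix an alternating sentence $Q_1x_1\cdots Q_mx_m\,\theta$. Call $p\in[0,1]^i$ \emph{winning} if $Q_{i+1}x_{i+1}\cdots Q_mx_m\,\theta$ holds at $p$. Let $a_0,\dots,a_m$ alternate between agents $1$ and $2$.

Put $\Phi_m=\theta^\sharp_{a_m}$. Given $\Phi_i$, write $a=a_{i-1}$ and $b=a_i$. If $Q_i$ is existential, put
\[
\Phi_{i-1}=\B_a\Big(\Phi_i\land\bigwedge_{l<i}\PP_b(X_l)=\PP_a(X_l)\Big).
\]
If $Q_i$ is universal, add the conjuncts $\neg\B_a\neg\B_bX_i$ and $\neg\B_a\neg\B_b\neg X_i$. Then $\Phi_0$ has polynomial length, and it lies in $\Lp^{\mathrm{comp}}$ if $\theta$ is additive. By Lemma~\ref{lem:nexp} and the definition of $\altER$, it suffices to show that $\Phi_0$ is satisfiable exactly when the sentence is true.

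We claim that wherever $\Phi_i$ holds, the vector $(\PP_{a_i}(X_l))_{l\leq i}$ is winning. For $i=m$ this is Lemma~\ref{lem:arith}. Suppose the claim holds for $i$, and let $\Phi_{i-1}$ hold at $u$, with vector $p$. If $u\to_au'$, then by introspection $\PP_a(X_l)$ still equals $p_l$ at $u'$. So the vector of $b$ at $u'$ is a winning extension of $p$. In the universal case, the extra conjuncts provide such states $u'$ with last coordinate $1$ and with last coordinate $0$. In either case $p$ is winning. Taking $i=0$, satisfiability implies truth.

Conversely, suppose the sentence is true. For a winning $p\in[0,1]^i$ we build an $a_i$-block $D(p)$ that gives $X_l$ probability $p_l$ for $l\leq i$, and such that $\Phi_i$ holds wherever $D(p)$ is the belief of $a_i$. For $i=m$, use Lemma~\ref{lem:arith}.

For $p$ of length $i-1$, let $H$ contain one winning extension of $p$ if $Q_i$ is existential, and both $(p,0)$ and $(p,1)$ otherwise. Choose $p'\in H$ uniformly, and independently make each $X_l$ with $l<i$ true with probability $p_l$. The outcomes of positive probability are the states of $D(p)$. At a state where $p'$ was chosen, let the belief of $b$ be $D(p')$. This block has the required properties. Starting from the empty vector, the recursion produces finitely many blocks, and hence a model of $\Phi_0$.
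\end{proof}

\begin{lemma}\label{lem:hard5}
The problems in row 5 are $\RE$-hard.
\end{lemma}

\begin{proof}
Take a deterministic machine and its formula $T(\mathbf x,\mathbf x')$ from the proof of Lemma~\ref{lem:nexp}. Add a coordinate that starts at $1$, is halved at each step from a non-halting configuration, and is otherwise unchanged. The orbit $\mathbf x^0,\mathbf x^1,\dots$ of the initial code then contains finitely many distinct vectors if and only if the machine halts.

Form $T^\sharp_a$ with variables $X_i$ and $X'_i$. Let $J$ be a fresh binary variable, and put $J_1=J$ and $J_2=\neg J$. Define
\[
\Psi=\bigwedge_{(a,b)\in\{(1,2),(2,1)\}}\Big(J_a\to\Big(T^\sharp_a\land\B_a\big(J_b\land\textstyle\bigwedge_i\PP_b(X_i)=\PP_a(X_i')\big)\Big)\Big).
\]
All coordinates of $\mathbf x^0$ are $0$ or $1$, so some formula $I\in\Lp^{\mathrm{comp}}$ says that $(\PP_1(X_i))_i=\mathbf x^0$. Consider $J_1\land I\land\Psi\land\CB\Psi$.

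Suppose this holds at $u_0$. Let $a_0,a_1,\dots$ be $1,2,1,\dots$, and choose states with $u_t\to_{a_t}u_{t+1}$. By induction, using $\Psi$ and introspection, $u_t$ satisfies $J_{a_t}$ and has $(\PP_{a_t}(X_i))_i=\mathbf x^t$. Since $\Omega$ is finite, the orbit is finite and the machine halts.

Conversely, suppose the orbit is finite. For each $a\in\{1,2\}$ and each $\mathbf x$ in the orbit, with successor $\mathbf x'$, Lemma~\ref{lem:arith} gives an $a$-block $D(a,\mathbf x)$ that satisfies $T^\sharp$ with marginals $(\mathbf x,\mathbf x')$. With $b$ the other agent, make $J_b$ true throughout this block, and let the belief of $b$ there be $D(b,\mathbf x')$. Add a state $u_0$ at which $J_1$ holds and agent $1$ has belief $D(1,\mathbf x^0)$. Then $\Psi$ holds at every state, and the formula holds at $u_0$.
\end{proof}

\subsubsection{Upper Bounds}

Fix $\varphi\in\Lp^*$. Let $\Sigma$ contain its subformulas, together with $\psi\land\psi'$ for each term $\PP_a(\psi\,|\,\psi')$ occurring in them. Put $m=|\Sigma|$.

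A \emph{valuation} is a vector $\sigma\in\{0,1\}^\Sigma$ that respects $\top$, $\neg$ and $\land$, and agrees on the atoms with some assignment of values. A \emph{label} is a valuation $\sigma$ together with vectors $p_a\in[0,1]^\Sigma$ for $a\in A$, such that $\sigma$ gives each comparison the truth value obtained by reading $\PP_a(\psi)$ as $p_a(\psi)$. Conditional terms are read as the corresponding ratios, or as $1$ if the denominator vanishes. Every state of a model has a label, consisting of its truth values and probabilities. Being a label is a quantifier-free condition of polynomial size, which is additive for comp and lin.

Put $\mathcal K_a^0=[0,1]^\Sigma$. Let $q\in\mathcal K_a^{k+1}$ when there are labels $(\sigma^i,p^i)$ and convex weights $\lambda_i$, for $0\leq i\leq m$, such that
\begin{equation}\label{eq:K}
q=\sum_i\lambda_i\sigma^i,\qquad p^i_a=q,\qquad p^i_b\in\mathcal K^k_b\qquad\text{for all $i$ and all $b\neq a$.}
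\end{equation}

\begin{lemma}[Tree Models]\label{lem:tree}
If $\varphi$ has depth $d$ and no $\CB$, then it is satisfiable if and only if some label has $\sigma(\varphi)=1$ and $p_a\in\mathcal K_a^d$ for all $a$.
\end{lemma}

\begin{proof}
In a model, the vector $p_a$ at $u$ is a convex combination of the valuations of the states $u'$ with $u\to_au'$. These states have the same $p_a$, by introspection. By Carath\'eodory's theorem, $m+1$ of them suffice. Induction on $k$ now shows that $p_a\in\mathcal K_a^k$ at every state, for all $a$ and $k$.

Conversely, start with a state of \emph{height} $d$ carrying the given label. We maintain that if a state has height $k$ and the belief of $a$ there is still unspecified, then its vector $p_a$ lies in $\mathcal K_a^k$. If $k\geq1$, use (\ref{eq:K}) to create a new $a$-block, with one state of height $k-1$ for each label of positive weight. Make this block the belief of $a$ at the given state. The process terminates. Give the variables values in accordance with the labels.

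At a state of height $k\geq1$, the belief of each agent $a$ is a block of states of height at least $k-1$, whose valuations average to $p_a$. For the owner of the block containing the state, this is the clause $p_a^i=q$ of (\ref{eq:K}). By induction on $\psi\in\Sigma$, the truth value of $\psi$ is therefore $\sigma(\psi)$ at every state whose height is at least the depth of $\psi$. So $\varphi$ holds at the initial state.
\end{proof}

\begin{lemma}\label{lem:up13}
The problems in rows 1 and 3 lie in the stated classes. For one agent, the upper bounds of row 1 hold at unbounded depth.
\end{lemma}

\begin{proof}
We express $q\in\mathcal K_a^{k+1}$, with $a$ given by a binary code, as follows. Quantify existentially over the labels and weights, and assert the equations in (\ref{eq:K}). Quantify universally over the bits of a pair $(i,b)$, and existentially over a vector $q'$. Finally, assert that if the code is valid and $b\neq a$, then $q'=p_b^i$ and $q'\in\mathcal K_b^k$.

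This uses the formula for $\mathcal K^k$ once, and positively. So the criterion of Lemma~\ref{lem:tree} becomes an alternating sentence of polynomial size, with $O((d+1)\log(m+1))$ universal quantifiers. Each product $\lambda_i\sigma^i(\psi)$ has a factor in $\{0,1\}$, and can be replaced by a new variable defined by cases. Hence the sentence is additive for comp and lin. With Lemma~\ref{lem:nexp}, this gives row 3.

For fixed $d$, expanding the universal quantifiers leaves an existential sentence of polynomial size. This gives row 1. With one agent the last clause of (\ref{eq:K}) is vacuous, so $\mathcal K_a^d=\mathcal K_a^1$ for every $d\geq1$.
\end{proof}

Now let $\varphi$ be intrapersonal, and let $\Sigma_a$ be the set of comparisons in $\Sigma$ belonging to $a$. Each $q\in[0,1]^\Sigma$ determines truth values for these comparisons, which we call its \emph{$a$-pattern}. A valuation $\sigma$ and vectors $p_a$ form a label exactly when each $p_a$ has $a$-pattern $\sigma|_{\Sigma_a}$. Thus only truth values pass from one agent to another.

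A \emph{node} is a pair $(a,s)$ with $s\in\{0,1\}^{\Sigma_a}$. A \emph{witness} for it is a nonempty set of valuations extending $s$, some convex combination of which, with all weights positive, has $a$-pattern $s$. The \emph{children} of the witness are the nodes $(b,\sigma|_{\Sigma_b})$, for $b\neq a$ and $\sigma$ in the witness. Whether a set of polynomial size is a witness is an existential question about the reals, and so is decidable in polynomial space.

\begin{lemma}\label{lem:up2}
The problems in row 2 lie in $\PSPACE$.
\end{lemma}

\begin{proof}
Call $(a,s)$ \emph{$k$-viable} if $s$ is the $a$-pattern of some member of $\mathcal K_a^k$. For $k=0$ this is an existential question about the reals. By (\ref{eq:K}), a node is $(k+1)$-viable exactly when it has a witness of size at most $m+1$ whose children are all $k$-viable. By Lemma~\ref{lem:tree}, $\varphi$ is satisfiable exactly when some valuation $\sigma$ has $\sigma(\varphi)=1$ and every $(a,\sigma|_{\Sigma_a})$ is $d$-viable. We test this by trying all valuations and witnesses recursively. The recursion has depth $d$ and uses polynomial space at each level.
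\end{proof}

For common belief we adapt the elimination method of \cite{Pratt} and \cite{EH}. Polynomial constraints need not be convex, so we cannot merge several witnesses for a node into one. We use them in rotation instead.

\begin{lemma}\label{lem:up4}
The problems in row 4 lie in $\EXP$.
\end{lemma}

\begin{proof}
Let $\CB\psi_1,\dots,\CB\psi_e$ be the common belief subformulas of $\varphi$. By Lemma~\ref{lem:up2} we may assume $e\geq1$. Add the formulas $\gamma_{a,l}=\B_a(\psi_l\land\CB\psi_l)$ to $\Sigma$, close it as before, and again put $m=|\Sigma|$. Require valuations to satisfy $\sigma(\CB\psi_l)=\min_a\sigma(\gamma_{a,l})$, as the valuations of actual states do.

A node $(a,s)$ \emph{owes} $l$ if $s(\gamma_{a,l})=0$. A witness \emph{pays} $l$ if it has a member with $\sigma(\psi_l)=0$. Relative to a set $\mathcal W$ of nodes, a witness for a node is \emph{good} if:
\begin{itemize}
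\item it has at most $2m+1$ members, and all its children lie in $\mathcal W$;
\item for each $l$ that the node owes, it pays $l$ or has a child owing $l$.
\end{itemize}
A node owing $l$ has \emph{$l$-rank} $0$ if it has a good witness paying $l$. It has $l$-rank at most $k+1$ if it has a good witness with a child that owes $l$ and has $l$-rank at most $k$. Call $\mathcal W$ \emph{stable} if each of its nodes has a good witness, and has finite $l$-rank for each $l$ it owes.

These conditions on a node are monotone in $\mathcal W$. Starting from all nodes and repeatedly deleting those that fail them therefore yields the largest stable set $\mathcal W^*$. There are $2^{O(m)}$ nodes and $2^{O(m^2)}$ candidate witnesses, so this takes exponential time. We claim that $\varphi$ is satisfiable exactly when some valuation $\sigma$ has $\sigma(\varphi)=1$ and $(a,\sigma|_{\Sigma_a})\in\mathcal W^*$ for all $a$.

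\textbf{Completeness.} Given a model, write $\sigma_u$ for the valuation of $u$. It suffices to show that the nodes $(a,\sigma_u|_{\Sigma_a})$ form a stable set. The valuations of the $a$-successors of $u$ form a witness for such a node.

Suppose the node owes $l$. Then there is a path from $u$, beginning with a step $u\to_au'$, to a state falsifying $\psi_l$. Take a shortest one. Two consecutive $a$-steps can be merged, by introspection. So either $u'$ falsifies $\psi_l$, or the path continues with a $b$-step for some $b\neq a$. In the second case the child $(b,\sigma_{u'}|_{\Sigma_b})$ owes $l$, by a shorter path.

Keep one such $u'$, with its weight, for each $l$ owed. By Carath\'eodory's theorem, reweight the other successors so that at most $m+1$ of them remain and the average is unchanged. The result is a good witness. Induction on the length of the shortest path shows that all the required ranks are finite.

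\textbf{Soundness.} For each $\nu=(a,s)\in\mathcal W^*$ and each \emph{focus} $l\in[e]$, make an $a$-block $D(\nu,l)$ from a good witness for $\nu$, with its weights. If $\nu$ owes $l$, choose a witness attaining its $l$-rank. If that rank is positive, also mark one pair $(\sigma,b)$ giving a child that owes $l$ and has smaller $l$-rank.

At the state $\sigma$ of $D(\nu,l)$, let the belief of each $b\neq a$ be $D((b,\sigma|_{\Sigma_b}),l')$. Here $l'=l$ if $(\sigma,b)$ is marked, and otherwise $l'$ is the cyclic successor of $l$ in $[e]$. Add an initial state carrying the given valuation, whose beliefs are the blocks of its nodes with focus $1$. Give the variables values in accordance with the valuations.

We show by induction on formulas in $\Sigma$ that truth at each state agrees with its valuation. Comparisons are handled by the definition of a witness, so only $\CB\psi_l$ needs an argument. If a state's valuation makes $\CB\psi_l$ true, then it makes every $\gamma_{a,l}$ true. The valuation of every successor then makes both $\psi_l$ and $\CB\psi_l$ true. By iteration and the induction hypothesis, $\psi_l$ holds at all reachable states.

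If the valuation makes $\CB\psi_l$ false, then some agent's belief at the state is a block whose node owes $l$. As long as the current block does not pay $l$, move on to the block of a child owing $l$, using the marked pair whenever the focus is $l$. A focus $l'\neq l$ persists for only finitely many moves, since each move preserving it lowers the $l'$-rank. So either $l$ is paid or the focus reaches $l$. From then on each move lowers the $l$-rank, until $l$ is paid. Hence some reachable state falsifies $\psi_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As noted, we may omit boxes. Membership in rows 1--4 is given by Lemmas~\ref{lem:up13}--\ref{lem:up4}. For row 5, enumerate the finite sets $\Omega$, the relations $\to_a$, and the assignments of valuations to states. For each choice, check the clause for $\CB$ directly. The existence of suitable beliefs is then a decidable existential question about the reals. So satisfiability is in $\RE$.

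Hardness in row 1 already holds for flat formulas, by Theorem 1 of \cite{MII}. Hardness in rows 3 and 5 is given by Lemmas~\ref{lem:hard3} and~\ref{lem:hard5}.

For rows 2 and 4, the relations $\to_a$ of a type space are serial, transitive and Euclidean. Conversely, any such relations on a finite set arise from a type space, by taking each belief uniform on the set of successors. So the operators $\B_a$ give exactly the modal logic $\mathrm{KD45}$ over finite models. \cite{HalpernMoses} show that, for at least two agents, this logic has the finite model property and is $\PSPACE$-complete, and that with $\CB$ it has the finite model property and is $\EXP$-complete. Since each formula $\B_a\psi$ is a comparison belonging to $a$, the remaining lower bounds follow.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

The equivalence between causal and probabilistic reasoning extends to any number of agents, any depth of nesting, and common belief. What raises the complexity is the interaction between agents, and above all the ability to compare their probabilities. Causality does have a cost of its own, which comes from making all states agree on one causal order. That cost is invisible to polynomial-time reductions. In the additive languages it appears as a logarithmic factor, both in the number of inequalities and, under ETH, in the exponent of the running time.

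Two questions remain unresolved. First, Theorem~\ref{thm:cost} determines the number of added comparisons up to a constant factor, but it places the total length of an optimal additive translation only between $\Omega(N\log N)$ and $O(N\log^2N)$. Its lower bound relies on convexity, so it does not exclude a translation of linear length into the multiplicative languages.

Second, we do not know whether either inclusion in $\NEXP\subseteq\altER\subseteq\succER$ is strict. An alternating sentence describes exponentially many real numbers, but it arranges them in a tree and passes only polynomially many along each edge. By Theorem~\ref{thm:main}, whether this restriction matters is equivalent to whether nested comparisons of two agents' conditional probabilities are as hard as polynomial reasoning with summation operators.

\end{document}
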